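\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ber}{\mathop{\mathrm{Ber}}\nolimits}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The contact process with dynamic edges, without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hil\'ario, Ungaretti, Valesin and Vares on
the Contact Process on Dynamic Edges in $\ZZ^d$: below the percolation threshold
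a slow enough environment kills the infection, and above it the critical
infection rate is bounded uniformly in the speed. For extinction, a union bound
on a single time scale replaces multiscale renormalization. For survival, we
streamline an argument of Deshayes and Marchand so that it needs no stochastic
domination theorem and gives an explicit bound.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Harris' contact process~\cite{Har} describes an infection that passes between
neighboring sites of a graph and heals spontaneously. Its graphical
representation~\cite{Har78} turns survival into the existence of an infinite
path through a space-time field of Poisson marks. Linker and Remenik~\cite{LR}
studied what happens when the edges of the graph open and close as time goes by.
A slowly changing graph has a long memory, so that successive portions of an
infection path are no longer independent. Hil\'ario, Ungaretti, Valesin and
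Vares~\cite{HUVV} overcame this by renormalization, and showed that the behavior
on $\ZZ^d$ changes exactly at the percolation threshold. Here we derive their
main theorem from two elementary lemmas.

\medskip
\noindent
\textbf{Contact Process on Dynamic Edges.}
In this model (CPDE) every edge of $\ZZ^d$ is refreshed at rate $v \ge 0$. At
time zero and at each refreshment it is declared open with probability $p$,
independently of everything else. The infection crosses open edges at rate
$\lambda$, and infected sites heal at rate one. Let $\eta_t$ be the set of
infected sites at time $t$ when $\eta_0=\{0\}$, let
$\tau := \inf\{t;\; \eta_t = \emptyset\}$, and let $\PP_{v,p,\lambda}$ be the law
of the whole system. The critical infection rate is
\begin{equation*}
\lambda_0(v,p) := \inf\{\lambda>0;\; \PP_{v,p,\lambda}(\tau=\infty)>0\}.
\end{equation*}
We write $P_q$ for Bernoulli bond percolation on $\ZZ^d$ with parameter $q$,
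$\theta(q)$ for the probability that the cluster of the origin is infinite, and
$p_c(d) := \sup\{q;\; \theta(q)=0\}$. The following is
\cite[Theorem~1.1]{HUVV}, with an explicit bound added in the second item.

\begin{teo}
\label{teo:main}
Let $d \ge 2$.
\begin{enumerate}[(i)]
\item If $p<p_c(d)$ and $\lambda>0$, then there is $v_0=v_0(p,\lambda,d)>0$ such
    that $\PP_{v,p,\lambda}(\tau=\infty)=0$ whenever $0<v<v_0$.
\item If $p>p_c(d)$ and $\varepsilon := (p-p_c(d))/3$, then
    \begin{equation*}
    \sup\{\lambda_0(v,p');\; v \ge 0,\ p' \in [p,1]\}
        \le \varepsilon^{-2d}\ln(1/\varepsilon) < \infty.
    \end{equation*}
\end{enumerate}
\end{teo}

The only theorem we quote is the classical exponential decay for static
percolation, due to Menshikov~\cite{Men} and Aizenman and Barsky~\cite{AB}, see
\cite[Theorem~(5.4)]{Gri}: for every $q<p_c(d)$ there is $c=c(q,d)>0$ such that
\begin{equation}
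\label{eq:decay}
P_q(0 \leftrightarrow z) \le e^{-c\norm{z}_1}
\qquad \text{for all } z \in \ZZ^d.
\end{equation}
It enters only in item~(i). The proof in~\cite{HUVV} uses the stronger
exponential decay of the cluster volume.

For both items we cut time into slots of equal length. In~(i) the slots are
long, and within each of them the infection is dominated by a contact process on
a static subcritical percolation. We then sum over the positions of an infection
path at the ends of the slots. The memory of the environment costs only a fixed
root of the one-slot probabilities, which~\eqref{eq:decay} can absorb. In~(ii)
the slots are short, and the infection advances through a supercritical cluster
at the pace of one edge per slot.

\medskip
\noindent
\textbf{Related works.}
The analogue of~(i) on $\ZZ$ is \cite[Theorem~2.4]{LR}, proved by
one-dimensional methods. For $d\ge2$ the only earlier proof we know is that
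of~\cite{HUVV}. It uses a cascading property for half-crossings of space-time
boxes, a count of hierarchies of boxes over all scales, and quantitative bounds
on cluster sizes and extinction times at the bottom scale. We keep one idea from
it, the \emph{available edges} of \cite[Section~3.1]{HUVV}, which give the
environment a finite range of dependence in time. The rest is replaced by
Lemmas~\ref{lema:chains} and~\ref{lema:static}. Splitting a finitely dependent
sequence into residue classes, as in Lemma~\ref{lema:chains}, is an old device,
see~\cite{Hoe}.

Item~(ii) was proved in~\cite{HUVV} by a block construction based on the largest
open cluster in a box. Deshayes and Marchand~\cite[Section~3]{DM} found a simpler
proof, on the way to a survival result for $p$ slightly below $p_c(d)$. They
observed that $v$ is irrelevant to an exploration that examines each edge only
once, and our proof of~(ii) rests on their observation. They build an infection
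tree with random infection times, remove the dependence caused by recoveries
through the Liggett--Schonmann--Stacey theorem~\cite{LSS}, and couple their
exploration with a second one. Our contribution to~(ii) is to dispense with
these three steps. We work at deterministic times and split the recovery marks of
a site among its edges, after which the comparison with percolation is an identity
in law. The splitting is a familiar trick for comparing site and bond
percolation. Advancing one edge per time slot appears in the proof of
\cite[Theorem~1.3(ii)]{HUVV}, for a renewal model compared with oriented
percolation of density close to one. The link between generations of an epidemic
and percolation clusters is classical, see~\cite{Gra,Kuu}.

\medskip
\noindent
\textbf{Summary of the paper.}
Section~\ref{sec:lemmas} proves the two lemmas, in which the contact process
plays no role. Section~\ref{sec:cpde} recalls the graphical construction and
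deduces Theorem~\ref{teo:main}.

\section{Two Lemmas for Time-Dependent Percolation}
\label{sec:lemmas}

In both statements the index $k$ should be read as the number of a time slot.

\subsection{Finite range of dependence in time; chains}

\begin{lema}[Chains]
\label{lema:chains}
Let $m \ge 1$ be an integer and let $(\cF_k)_{k\ge0}$ be $\sigma$-fields such that
$\cF_r, \cF_{r+m}, \cF_{r+2m}, \ldots$ are independent for each $0\le r<m$. Let
$a:\ZZ^d\to[0,1]$, and for $x,y\in\ZZ^d$ let $A_k(x,y) \in \cF_k$ be an event of
probability at most $a(y-x)$. Then, with $x_0:=0$, for every $n\ge1$,
\begin{equation*}
\PP\Bigl(\bigcup_{x_1,\ldots,x_n \in \ZZ^d}\
    \bigcap_{k=0}^{n-1} A_k(x_k,x_{k+1})\Bigr)
    \le \Bigl(\sum_{z\in\ZZ^d} a(z)^{1/m}\Bigr)^{n}.
\end{equation*}
\end{lema}

\begin{proof}
Fix $x_1,\ldots,x_n$ and let $A$ be the corresponding intersection. Keeping only
the indices in one residue class, we get
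\begin{equation*}
\PP(A) \le \prod_{\substack{0\le k<n\\ k \equiv r \ (\mathrm{mod}\ m)}}
    a(x_{k+1}-x_k), \qquad r=0,\ldots,m-1.
\end{equation*}
Multiplying these $m$ inequalities and taking the $m$-th root gives
$\PP(A) \le \prod_{k=0}^{n-1} a(x_{k+1}-x_k)^{1/m}$. Now sum over the
increments $x_{k+1}-x_k$.
\end{proof}

\subsection{Independent edges; layers}

The second lemma allows arbitrary dependence in time.

\begin{lema}[Layers]
\label{lema:layers}
For each edge $e$ of $\ZZ^d$ let $(\omega_k(e))_{k\ge0}$ be a sequence of
$\Ber(q)$ variables, and assume that the sequences of different edges are
independent. Set $S_0 := \{0\}$ and
\begin{equation*}
S_{k+1} := \{y \notin S_0\cup\dots\cup S_k;\;
    \omega_k(xy)=1 \text{ for some neighbor $x \in S_k$ of $y$}\}.
\end{equation*}
Then $\PP(S_k \neq \emptyset \text{ for all } k) = \theta(q)$.
\end{lema}

\begin{proof}
Fix disjoint finite sets $V_0=\{0\}, V_1,\ldots,V_n$ and let $E_k$ be the set of
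edges from $V_k$ to the complement of $V_0\cup\dots\cup V_k$. The event
$\{S_1=V_1,\ldots,S_n=V_n\}$ says that, for each $k<n$, the set of outer
endpoints of the edges $e\in E_k$ with $\omega_k(e)=1$ is $V_{k+1}$. The sets
$E_k$ are disjoint: for $j<k$, every edge of $E_j$ touches $V_j$ and no edge of
$E_k$ does. So the variables $\omega_k(e)$ with $k<n$ and $e\in E_k$ belong to
distinct edges, and are therefore i.i.d.\ $\Ber(q)$.

It follows that the law of $(S_k)_{k\ge0}$ depends only on $q$, and we may compute
it in the case $\omega_k=\omega_0$ for all $k$. Then $\omega_0$ has law $P_q$, and
$S_k$ is the set of sites at graph distance $k$ from the origin within its open
cluster. These sets are all non-empty exactly when the cluster is infinite.
\end{proof}

\section{Contact Process on Dynamic Edges}
\label{sec:cpde}

We use the graphical construction of \cite[Section~3.1]{LR}. Each edge $e$
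carries Poisson point processes $\cO_e$ and $\cC_e$ on $\RR$, of rates $vp$ and
$v(1-p)$, whose points are its \emph{updates}. The edge is open at time $t$,
written $\zeta_t(e)=1$, if its last update in $(-\infty,t]$ belongs to $\cO_e$.
When $v=0$ we take instead $\zeta_t=\zeta_0$ for all $t$, with $\zeta_0$ of law
$P_p$. In either case the edges evolve independently, and each is open at any
given time with probability $p$. In addition, each edge carries a Poisson process
$\cI_e$ of \emph{transmission marks} of rate $\lambda$, and each site a Poisson
process $\cR_x$ of \emph{recovery marks} of rate one, both on $(0,\infty)$. All
these ingredients are independent.

A \emph{path} from $(x,s)$ to $(y,t)$ is a right-continuous function
$\gamma:[s,t]\to\ZZ^d$ with finitely many jumps, with $\gamma(s)=x$ and
$\gamma(t)=y$, such that
\begin{itemize}
\item $u \notin \cR_{\gamma(u)}$ for all $u \in (s,t]$;
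\item a jump at time $u$ crosses an edge $e$ with $u\in\cI_e$ and $\zeta_u(e)=1$.
\end{itemize}
We write $(x,s)\rightsquigarrow(y,t)$ if there is such a path, so that
$\eta_t=\{y;\;(0,0)\rightsquigarrow(y,t)\}$. Given a length $h>0$, to be chosen in
each proof, the \emph{slots} are the intervals
\begin{equation*}
T_k := (kh,(k+1)h], \qquad k \in \ZZ.
\end{equation*}

\subsection{Proof of Theorem~\ref{teo:main}(i)}

We first record a qualitative fact about the static model, $v=0$.

\begin{lema}
\label{lema:static}
Let $q<p_c(d)$, $\lambda>0$ and $a_t(z):=\PP_{0,q,\lambda}(z\in\eta_t)$. Then, for
every $m\ge1$,
\begin{equation*}
\lim_{t\to\infty}\ \sum_{z\in\ZZ^d} a_t(z)^{1/m} = 0.
\end{equation*}
\end{lema}

\begin{proof}
The infection stays in the open cluster $C$ of the origin, which is a.s.\ finite.
Given $C$, the intervals $(j,j+1]$ have, independently, the same positive
probability of containing a recovery mark at every site of $C$ and no
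transmission mark on its edges. Such an interval kills the infection, so
$a_t(z)\to0$ for each $z$. By~\eqref{eq:decay} we also have
$a_t(z)^{1/m}\le e^{-c\norm{z}_1/m}$ for all $t$. This bound is summable in $z$,
and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}(i)]
Choose $\delta>0$ and then an integer $m\ge2$, both depending only on $p$ and $d$,
such that
\begin{equation}
\label{eq:choice}
p+\delta+e^{-(m-1)\delta} < p_c(d).
\end{equation}
For $v>0$ take slots of length $h:=\delta/v$. Call an edge \emph{$k$-available}
if it is open at some time in $T_k$, or if it has no update in the $m-1$ slots
preceding $T_k$. We need two properties of this definition.
\begin{enumerate}[(a)]
\item \emph{The $k$-available edges have law $P_q$, for some $q<p_c(d)$ that
    depends neither on $k$ nor on $v$.}
    Indeed, the edges are i.i.d.\ and stationary in time. After multiplying time by
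    $v$, the update rates become $p$ and $1-p$ and the slots have length
    $\delta$, so $q$ does not depend on $v$. A $k$-available edge is open at time
    $kh$, or has an update in $T_k$, or has none in the preceding $m-1$ slots.
    Hence $q$ is at most the left-hand side of~\eqref{eq:choice}.

\item \emph{Whether $e$ is $k$-available is determined by the restrictions of
    $\cO_e$ and $\cC_e$ to $T_{k-m+1}\cup\dots\cup T_k$.}
    Indeed, if $e$ has an update in the $m-1$ slots preceding $T_k$, these
    restrictions determine its state throughout $T_k$. If it has none, it is
    $k$-available whatever its state.
\end{enumerate}

For $k\ge0$ let $A_k(x,y)$ be the event that there is a path from $(x,kh)$ to
$(y,(k+1)h)$ when the requirement $\zeta_u(e)=1$ is weakened to ``$e$ is
$k$-available''. Availability is independent of the transmission and recovery
marks, so~(a) gives
\begin{equation*}
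\PP_{v,p,\lambda}(A_k(x,y)) = a_h(y-x),
\end{equation*}
with $a_h$ as in Lemma~\ref{lema:static}. By~(b), $A_k(x,y)$ belongs to the
$\sigma$-field $\cF_k$ generated by all the Poisson processes restricted to
$T_{k-m+1}\cup\dots\cup T_k$. As $k$ runs through a residue class modulo $m$ these
time intervals are disjoint, so the corresponding $\cF_k$ are independent.

By Lemma~\ref{lema:static} there is $h_0=h_0(p,\lambda,d)>0$ such that
$\sum_z a_h(z)^{1/m}\le 1/2$ whenever $h>h_0$, that is, whenever
$v<v_0:=\delta/h_0$. If $\eta_{nh}\neq\emptyset$, there is a path $\gamma$ from
$(0,0)$ up to time $nh$, and $A_k(\gamma(kh),\gamma((k+1)h))$ occurs for every
$0\le k<n$. Thus, for $0<v<v_0$, Lemma~\ref{lema:chains} yields
\begin{equation}
\label{eq:tail}
\PP_{v,p,\lambda}(\eta_{nh}\neq\emptyset)
    \le \Bigl(\sum_{z\in\ZZ^d} a_h(z)^{1/m}\Bigr)^{n} \le 2^{-n}.
\end{equation}
Letting $n\to\infty$ concludes the proof.
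\end{proof}

\begin{remark}
The argument also covers $d=1$, where $p_c(1)=1$. If the infection starts from a
finite non-empty set $B$, then~\eqref{eq:tail} and a union bound show that its
mean extinction time is at most
$h\sum_{n\ge0}\min\{1,|B|2^{-n}\}\le h(\log_2|B|+3)$. This gives the logarithmic
bound of \cite[Theorem~2.4(b)]{LR} in every dimension.
\end{remark}

\subsection{Proof of Theorem~\ref{teo:main}(ii)}

Edges that meet at a site are affected by the same recovery marks. To obtain the
independence required in Lemma~\ref{lema:layers}, we construct these marks so that
a site can recover only when all of its $2d$ edges allow it.

\begin{proof}[Proof of Theorem~\ref{teo:main}(ii)]
Define the slot length $h$ and the infection rate $\lambda$ by
\begin{equation}
\label{eq:parameters}
1-e^{-h}=\varepsilon^{2d}
\qquad\text{and}\qquad
e^{-\lambda h}=\varepsilon.
\end{equation}
Since $h\ge\varepsilon^{2d}$, we have
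$\lambda\le\varepsilon^{-2d}\ln(1/\varepsilon)$. It is therefore enough to show
that $\PP_{v,p',\lambda}(\tau=\infty)>0$ for all $v\ge0$ and $p'\in[p,1]$.

For each $k\ge0$, each site $x$ and each edge $e\ni x$, take a
$\Ber(\varepsilon)$ variable $Y_k(x,e)$, all independent of each other, of the
environment and of the transmission marks. Then sample the recovery marks as
follows, independently for each pair $(x,k)$. If $Y_k(x,e)=1$ for all $2d$ edges
$e\ni x$, let $\cR_x\cap T_k$ be a rate-one Poisson process on $T_k$ conditioned
to be non-empty. Otherwise let it be empty. The first case has probability
$\varepsilon^{2d}=1-e^{-h}$, so the $\cR_x$ are independent rate-one Poisson
processes, as the graphical construction requires.

For an edge $e=xy$, let $\omega_k(e)$ be the indicator of the event that
\begin{itemize}
\item $Y_k(x,e)=Y_k(y,e)=0$, and
\item $\cI_e\cap T_k$ is non-empty and $e$ is open at its first point.
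\end{itemize}
The sequence $(\omega_k(e))_{k\ge0}$ involves only randomness indexed by $e$, so
these sequences are independent over the edges. The environment is independent of
$\cI_e$. Hence, given $\cI_e$ with $\cI_e\cap T_k\neq\emptyset$, the edge is open
at the first point of this set with probability $p'$, whatever the value of $v$.
By~\eqref{eq:parameters}, every $\omega_k(e)$ is thus $\Ber(q)$ with
\begin{equation*}
q = (1-\varepsilon)^2\,(1-e^{-\lambda h})\,p'
  = (1-\varepsilon)^3p' > p-3\varepsilon = p_c(d).
\end{equation*}

If $\omega_k(xy)=1$, then neither $x$ nor $y$ has a recovery mark in $T_k$, and the
edge $xy$ has a transmission mark in $T_k$ at a time when it is open. Therefore
$(x,kh)\rightsquigarrow(y,(k+1)h)$. By induction, the sets $S_k$ of
Lemma~\ref{lema:layers} satisfy $S_k\subset\eta_{kh}$ for all $k$, and so
\begin{equation*}
\PP_{v,p',\lambda}(\tau=\infty)
    \ge \PP(S_k\neq\emptyset\text{ for all }k) = \theta(q) > 0. \qedhere
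\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Aizenman and D.~J. Barsky.
Sharpness of the phase transition in percolation models.
\emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{DM}
A.~Deshayes and R.~Marchand.
The contact process can survive on a slightly subcritical dynamical percolation
cluster. arXiv:2602.19794 (2026).

\bibitem{Gra}
P.~Grassberger.
On the critical behavior of the general epidemic process and dynamical
percolation. \emph{Math. Biosci.} 63 (1983), 157--172.

\bibitem{Gri}
G.~Grimmett.
\emph{Percolation}, 2nd edition. Springer, 1999.

\bibitem{Har}
T.~E. Harris.
Contact interactions on a lattice.
\emph{Ann. Probab.} 2 (1974), 969--988.

\bibitem{Har78}
T.~E. Harris.
Additive set-valued Markov processes and graphical methods.
\emph{Ann. Probab.} 6 (1978), 355--378.

\bibitem{HUVV}
M.~Hil\'ario, D.~Ungaretti, D.~Valesin and M.~E. Vares.
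Results on the contact process with dynamic edges or under renewals.
\emph{Electron. J. Probab.} 27 (2022), no.~91, 1--31.
Numbering as in arXiv:2108.03219.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Kuu}
K.~Kuulasmaa.
The spatial general epidemic and locally dependent random graphs.
\emph{J. Appl. Probab.} 19 (1982), 745--758.

\bibitem{LSS}
T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey.
Domination by product measures.
\emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{LR}
A.~Linker and D.~Remenik.
The contact process with dynamic edges on $\ZZ$.
\emph{Electron. J. Probab.} 25 (2020), no.~80, 1--21.

\bibitem{Men}
M.~V. Menshikov.
Coincidence of critical points in percolation problems.
\emph{Soviet Math. Dokl.} 33 (1986), 856--859.

\end{thebibliography}

\end{document}
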